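\documentclass[10pt]{article}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\colim}{\mathrm{colim}\,}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\gm}{\mathbb{G}_{m}}

\begin{document}

\title{\textbf{Generators for twisted derived categories by stratification}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of To\"en's theorem that a family of dg-categories over a quasi-compact and
quasi-separated derived scheme has a compact generator as soon as it has one locally for the fppf topology.
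The given covering is never refined to a quasi-finite, \'etale or finite one. Instead we stratify the base
by generic freeness, and cross the strata with an elementary lifting statement, which takes the place of the
Thomason--Neeman localization theorem. The argument applies without change to spectral schemes. We deduce
the description of $H^{1}_{et}(X,\z)\times H^{2}_{et}(X,\gm)$ by derived Azumaya algebras.
\end{abstract}

\tableofcontents

\section*{Introduction}

An Azumaya algebra over a scheme $X$ has a class in $H^{2}_{et}(X,\gm)$, but not every class is obtained in
this way \cite{gr}. To\"en showed in \cite{to} that the defect disappears when the algebra is allowed to be a
perfect complex. Write $dBr(X)$ for the Morita classes of these \emph{derived Azumaya algebras}.

\begin{thm}\label{ti1}{\emph{(See corollary \ref{cbij})}}
For $X$ quasi-compact and quasi-separated, $dBr(X)$ is in natural bijection with
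$H^{1}_{et}(X,\z)\times H^{2}_{et}(X,\gm)$.
\end{thm}

The algebra representing a given class is the endomorphism algebra of a generator of a twisted derived
category. The existence of this generator is the main theorem of \cite{to} (Thm. 0.2, and Thm. 3.7 for the
precise form), and it is the subject of the present paper. The terms are recalled in \S 1.1.

\begin{thm}\label{ti2}{\emph{(See theorem \ref{tmain})}}
Let $\alpha$ be a family of locally presentable dg-categories over a quasi-compact and quasi-separated derived
scheme $X$. If $\alpha$ has a compact generator locally for the fppf topology, then its category of global
sections $L_{\alpha}(X)$ has a compact generator, whose pull-back to any affine derived scheme is again a compact
generator.
\end{thm}

The proof in \cite{to} climbs through four kinds of coverings. Zariski coverings are handled by the
Thomason--Neeman theorem, and finite flat ones by duality. \'Etale coverings are reduced to these two by the local
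structure of \'etale morphisms and a splitting algebra. Finally, fppf coverings are reduced to \'etale and finite
flat ones by a derived moduli space of quasi-sections. The geometry is needed to produce compact objects
over an \emph{open} subset of the base.

We only ask for compact objects along a \emph{stratum}, and these are much easier to find. Let
$A\rightarrow B$ be a fppf covering and let $T$ be an $A$-linear category such that $T_{B}$ has a compact
generator $E$. The proof rests on two observations.
\begin{enumerate}
\item By generic freeness, $\Spec A$ has a finite stratification such that a multiple of the Koszul complex of each
stratum carries a $B$-module structure $N$. Then $E\otimes_{B}N$ is compact, and generates the objects
supported on the stratum (\S 1.3).
\item If the objects supported on a closed subset have a compact generator, and $F$ is compact on the open
complement, then $F\oplus F[1]$ extends to a compact object. One does not need to know that $T$ is
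compactly generated. The extension is the cone of a difference $\iota-v$, where $\iota$ is invertible modulo
compact objects and $v$ is a ``compact operator'' which agrees with $\iota$ on the open subset (\S 1.2).
\end{enumerate}
A single induction on the strata then proves the theorem (\S 2). Apart from the general formalism of modules and
linear categories, we use three classical facts: generic freeness, the existence of noetherian models for
finitely presented surjections, and the fact that a countably presented flat module has projective dimension at most
one. The last section derives theorem \ref{ti1}, and is not needed for theorem \ref{ti2}. \\

\textbf{Related works:}
Variants of theorem \ref{ti2} have been proved by Lurie \cite[Thm. 6.1]{dag11} and Antieau--Gepner \cite{ag} for the
\'etale topology, and by Hall--Rydh \cite{hr} and Chough \cite{ch} for quasi-finite flat coverings of stacks. They all
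combine finite descent with Nisnevich excision and the Thomason--Neeman theorem \cite{tt,ne}. Over ordinary schemes, the
quickest form of this method quotes the theorem that open coverings and finite locally free surjections generate
the fppf topology \cite[Tag 05WM]{stacks}. That theorem rests in turn on quasi-sections, Zariski's main theorem and
splitting algebras. We use none of these, nor the Thomason--Neeman theorem.
It is pointed out in \cite{ag,ch} that the fppf step of \cite{to} takes quotients of rings, which are not available
for $E_{\infty}$-rings. We only take cones of modules, and so obtain the fppf statement for spectral
schemes too. We have not found this case in the literature.

The following ideas are borrowed. The second observation is modelled on Efimov's theorem that a dualizable
extension of compactly generated categories is compactly generated \cite[\S 6]{ef}, and our small morphisms imitate the
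compact morphisms of that theory. Our argument is direct and does not involve dualizability.
Stefanich \cite{st2} has combined Efimov's theorem with noetherian induction to generate ind-coherent sheaves on stacks,
and this is the closest precedent for our strategy. He notes that for quasi-coherent sheaves the missing step is the
passage from a stratum to its formal completion; in our setting that step is supplied by the first observation.
Lemma \ref{lnil} is Mathew's descendability of countably presented faithfully flat maps \cite[\S 3]{ma}.
Lemma \ref{lsupp} adapts the finite flat step of \cite{to}. The object $F\oplus F[1]$ goes back to Thomason, and the
induction of \S 2 is that of Bondal and Van den Bergh \cite{bv}.

\section{The local theory}

A \emph{derived ring} is either a simplicial commutative ring or a connective $E_{\infty}$-ring. The reader may fix
either meaning, and understand \emph{derived scheme} accordingly. We write $D(A)$ for the $\infty$-category of
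$A$-modules and $\Hom$ for mapping spectra. All operations are derived unless we say otherwise, and a functor is
\emph{continuous} if it commutes with colimits. An $A$-module $M$ is \emph{flat} if $\pi_{0}M$ is flat over
$\pi_{0}A$ and $\pi_{*}M\simeq \pi_{*}A\otimes_{\pi_{0}A}\pi_{0}M$. A morphism $A\rightarrow B$ is a
\emph{fppf covering} if it is flat and $\pi_{0}B$ is a faithfully flat and finitely presented $\pi_{0}A$-algebra.

\subsection{Twisted derived categories}

An \emph{$A$-linear category} is a presentable stable $\infty$-category $T$ with an action of $D(A)$ which is continuous
in each variable. For simplicial $A$ these are the locally presentable dg-categories of \cite{to}. The base change
$T_{B}:=D(B)\otimes_{D(A)}T$ is the category of $B$-modules in $T$, and the functor $x\mapsto x_{B}:=B\otimes_{A}x$ is
left adjoint to the forgetful functor, which is continuous and conservative.

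An object $E$ is a \emph{generator} if $\Hom(E,M)=0$ implies $M=0$. If $E$ is a compact generator, every object is a
filtered colimit of objects in the thick sub-category generated by $E$ \cite[7.1.2.1, 7.2.4.2]{ha}.

A \emph{linear category $\alpha$ over a derived scheme $X$} is a family of $A$-linear categories $\alpha(A)$, indexed by
the morphisms $\Spec A\rightarrow X$ and compatible with base change. For $Y$ over $X$ we set
$$L_{\alpha}(Y):=\lim_{\Spec A\rightarrow Y}\alpha(A).$$
This is a Zariski sheaf in $Y$. In \cite{to} descent is part of the definition of $\alpha$, and Zariski descent is in fact
automatic \cite[\S 5]{dag11}. An object of $L_{\alpha}(Y)$ is a \emph{compact local generator} if its image in each
$\alpha(A)$ is a compact generator.

\begin{lem}\label{lpush}
Let $g:Y\rightarrow U$ be a quasi-affine morphism of derived schemes over $X$. The right adjoint $g_{*}$ of
$g^{*}:L_{\alpha}(U)\rightarrow L_{\alpha}(Y)$ is continuous and conservative, and it is fully faithful if $g$ is an open
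immersion. Hence $g^{*}$ preserves compact objects and compact generators.
\end{lem}

\textit{Proof:} Suppose that $U$ is affine. Then $Y$ is a finite union of principal open subsets $Y_{i}$ of an affine
derived scheme, and $g_{*}M$ is the finite limit of the objects underlying the restrictions of $M$ to the intersections of the
$Y_{i}$. So $g_{*}$ is continuous and commutes with affine base change. For general $U$ these adjoints therefore
assemble to a right adjoint with the same two properties. For an open immersion, base change gives
$g^{*}g_{*}\simeq id$. Conservativity can be checked for $U$ affine, where $g$ is an open immersion followed by a morphism
of affines. The last assertion follows from $\Hom(g^{*}E,M)\simeq\Hom(E,g_{*}M)$. \hfill $\Box$ \\

If $U$ is quasi-separated, every morphism from an affine derived scheme to $U$ is quasi-affine. A compact generator of
$L_{\alpha}(U)$ is then automatically a compact local generator.

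\subsection{Extending compact objects}

In this paragraph we fix a fppf covering $A\rightarrow B$ and an $A$-linear category $T$ such that $T_{B}$ has a compact
generator. We also fix a quasi-compact open subset $W\subset \Spec A$, with complement $Z$. We write $T(W)$ for the sections
of $T$ over $W$, $j^{*}:T\rightarrow T(W)$ for the restriction, and $T_{Z}$ for the kernel of $j^{*}$.

\begin{prop}\label{plift}
Assume that $T_{Z}$ has a generator which is compact in $T$. Then, for every compact object $F\in T(W)$, there is a compact
object $C\in T$ with $j^{*}C\simeq F\oplus F[1]$.
\end{prop}

We need three lemmas. Let $I$ be the fiber of $A\rightarrow B$.

\begin{lem}\label{lnil}
The natural morphism $I\otimes_{A}I\rightarrow A$ is zero.
\end{lem}

\textit{Proof:} By faithful flatness $I[1]=B/A$ is flat, hence so is $H:=(I\otimes_{A}I)[2]$. The module $\pi_{0}H$ is
countably presented, because $\pi_{0}B$ is. It thus has projective dimension at most one \cite[Ch. I, Thm. 3.2]{la}.
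Choose a free module $P_{0}$ with a morphism to $H$ which is surjective on $\pi_{0}$. Its fiber $P_{1}$ is flat and
$\pi_{0}P_{1}$ is projective, so $P_{1}$ is a retract of a free module \cite[7.2.2.18]{ha}. As $A$ is connective, all
morphisms $P_{0}\rightarrow A[2]$ and $P_{1}\rightarrow A[1]$ vanish. So all morphisms $H\rightarrow A[2]$ vanish.
\hfill $\Box$

\begin{df}
\emph{A morphism $u$ in $T$ is} small \emph{if $u_{B}$ factors through a compact object of $T_{B}$.}
\end{df}

\begin{lem}\label{lsmall}
\begin{enumerate}
\item Let $x''\rightarrow x'\rightarrow x$ be two small morphisms, and $(Q_{i})$ a filtered diagram in $T$ with colimit
zero. For any morphism $x\rightarrow Q_{i}$, the composite $x''\rightarrow Q_{k}$ is zero for some $k\geq i$.
\item If $x_{B}$ is compact then so is $x$.
\end{enumerate}
\end{lem}

\textit{Proof:} $(1)$ After base change to $B$, the morphism $x'\rightarrow Q_{i}$ factors through a compact object, so it
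vanishes when $i$ is increased. By adjunction $x'\rightarrow B\otimes_{A}Q_{i}$ is then zero, and $x'\rightarrow Q_{i}$
lifts to $I\otimes_{A}Q_{i}$. The diagram $(I\otimes_{A}Q_{i})$ also has colimit zero. The same argument therefore shows
that $x''\rightarrow Q_{k}$ lifts to $I\otimes_{A}I\otimes_{A}Q_{k}$ for some $k$. It is zero by lemma \ref{lnil}.

$(2)$ The identity of $x$ is small. Given $x\rightarrow\bigoplus z_{\lambda}$, apply $(1)$ to the quotients of
$\bigoplus z_{\lambda}$ by its finite sub-sums. The morphism factors through a finite sub-sum, so $x$ is compact.
\hfill $\Box$

\begin{lem}\label{lapprox}
If $x\in T$ and $j^{*}x$ is compact, there is a small morphism $x'\rightarrow x$ which is an equivalence over $W$.
\end{lem}

\textit{Proof:} Write $x_{B}=\colim c_{i}$ as a filtered colimit of compact objects of $T_{B}$, and form
$x_{i}:=x\times_{x_{B}}c_{i}$ in $T$. Then $x=\colim x_{i}$. Each $x_{i}\rightarrow x$ is small, since by adjunction
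$(x_{i})_{B}\rightarrow x_{B}$ factors through $c_{i}$. As $j^{*}x$ is compact, $j^{*}x_{i}\rightarrow j^{*}x$ has a section
$\sigma$ for some $i$. Let $x'$ be the fiber product of
$$x_{i}\longrightarrow j_{*}j^{*}x_{i}\stackrel{j_{*}\sigma}{\longleftarrow}j_{*}j^{*}x.$$
Over $W$ the projection $x'\rightarrow x_{i}$ is identified with $\sigma$. The composite
$x'\rightarrow x_{i}\rightarrow x$ is thus small, and is an equivalence over $W$. \hfill $\Box$ \\

\textit{Proof of proposition \ref{plift}:} Put $M:=j_{*}F$. Three applications of lemma \ref{lapprox} give small morphisms
$$x\longrightarrow y\longrightarrow y'\longrightarrow M$$
which are equivalences over $W$. The cone $Q$ of $x\rightarrow M$ lies in $T_{Z}$. By assumption it is a filtered colimit of
objects $c_{i}\in T_{Z}$ which are compact in $T$. The cones $Q/c_{i}$ have colimit zero, so by lemma \ref{lsmall} $(1)$
the composite $y\rightarrow M\rightarrow Q/c_{k}$ vanishes for some $k$.

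Let $P:=M\times_{Q}c_{k}$ be the fiber of $M\rightarrow Q/c_{k}$. The morphism $x\rightarrow M$ has two lifts
$$\iota,\,v:x\longrightarrow P.$$
The first is the canonical one, whose cone is $c_{k}$. The second is the composite of $x\rightarrow y$ with a lift
$y\rightarrow P$, and it is small. We define $C$ to be the cone of $\iota-v$.

Since $P\rightarrow M$ is an equivalence over $W$, we have $j^{*}(\iota-v)=0$. Therefore
$j^{*}C\simeq j^{*}P\oplus j^{*}x[1]\simeq F\oplus F[1]$. To see that $C$ is compact, write $v_{B}=qp$ with
$p:x_{B}\rightarrow c$, $q:c\rightarrow P_{B}$ and $c$ compact. Then $\iota_{B}-v_{B}$ is the composite
$$x_{B}\xrightarrow{\ (\iota_{B},\,p)\ }P_{B}\oplus c\xrightarrow{\ (1,\,-q)\ }P_{B}.$$
The cone of the first arrow is an extension of $(c_{k})_{B}$ by $c$, and the cone of the second is $c[1]$. So $C_{B}$ is
compact, and $C$ is compact by lemma \ref{lsmall} $(2)$. \hfill $\Box$

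\subsection{Compact objects along a stratum}

Let $A\rightarrow B$ be a fppf covering. For a finite sequence $a=(a_{1},\dots,a_{m})$ in $\pi_{0}A$, the Koszul complex
$\Kos(A;a)$ is the tensor product of the cones of the morphisms $a_{i}:A\rightarrow A$. It is a perfect $A$-module, and its
dual is a shift of itself.

\begin{df}
\emph{A closed subset $Z\subset\Spec A$ is} adapted to $B$ \emph{if there are a finite sequence $a$ with $Z=V(a)$, an
integer $r>0$, and a $B$-module $N$ whose underlying $A$-module is $\Kos(A;a)^{\oplus r}$.}
\end{df}

If $Z$ is adapted then so is $Z\cap V(b)$ for any finite sequence $b$, as one sees by tensoring $N$ with $\Kos(A;b)$.

\begin{lem}\label{lsupp}
Let $Z$ be adapted to $B$, and let $T$ be an $A$-linear category such that $T_{B}$ has a compact generator $E$. Then
$T_{Z}$ has a generator which is compact in $T$.
\end{lem}

\textit{Proof:} As $N$ is perfect over $A$, the functor $-\otimes_{B}N:D(B)\rightarrow D(A)$ has the continuous $A$-linear
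right adjoint $N^{\vee}\otimes_{A}-$, where $N^{\vee}$ is the $A$-linear dual of $N$. Tensoring this adjunction with $T$, we
see that $K:=E\otimes_{B}N\in T$ satisfies
$$\Hom_{T}(K,M)\simeq\Hom_{T_{B}}(E,N^{\vee}\otimes_{A}M).$$
So $K$ is compact. It lies in $T_{Z}$ because $N[a_{i}^{-1}]=0$ for all $i$. Let $M\in T_{Z}$ satisfy $\Hom(K,M)=0$. Then
$N^{\vee}\otimes_{A}M=0$, that is $\Kos(A;a)\otimes_{A}M=0$. This says that $a_{m}$ acts invertibly on
$M':=\Kos(A;a_{1},\dots,a_{m-1})\otimes_{A}M$, and so $M'=M'[a_{m}^{-1}]=0$. By descending induction $M=0$. \hfill $\Box$ \\

It remains to find enough adapted subsets. The next lemma concerns ordinary rings.

\begin{lem}\label{lgen}
Let $R$ be a noetherian domain with fraction field $k$, and $S$ a finitely generated $R$-algebra with
$S\otimes_{R}k\neq0$. After inverting a non-zero element of $R$, the algebra $S$ is flat and there is a finite sequence $g$ in
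$S$ such that $\Kos(S;g)\simeq R^{\oplus r}$ in $D(R)$, with $r>0$.
\end{lem}

\textit{Proof:} Choose a regular sequence $g$ in $S\otimes_{R}k$, with non-zero quotient $S'$, which cannot be extended.
Clearing denominators, we can take $g$ in $S$. Every non-unit of $S'$ is a zero divisor, so by prime avoidance every maximal
ideal of $S'$ is an associated prime. A finitely generated $k$-algebra with finitely many maximal ideals is finite
dimensional; let $r:=\dim_{k}S'>0$.

The higher homology groups of $\Kos(S;g)$ are finitely generated $S$-modules which vanish over $k$. They therefore vanish
after inverting a non-zero element of $R$. By generic freeness \cite[6.9.2]{ega}, after inverting one more element the
$R$-modules $S$ and $S/(g)$ are free, the second necessarily of rank $r$. \hfill $\Box$

\begin{prop}\label{pstrat}
There are elements $s_{1},\dots,s_{n}$ generating the unit ideal of $\pi_{0}A$ such that, for every $l$, the closed subset
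$V(s_{1},\dots,s_{l-1})$ of $\Spec A[s_{l}^{-1}]$ is adapted to $B[s_{l}^{-1}]$.
\end{prop}

\textit{Proof:} The ring $\pi_{0}B$ is the ordinary base change of a finitely generated algebra $B_{0}$ over a finitely
generated subring $A_{0}\subset\pi_{0}A$. We can assume that $\Spec B_{0}\rightarrow\Spec A_{0}$ is surjective
\cite[8.10.5]{ega}. We do not need it to be flat.

Suppose that $s_{1},\dots,s_{l-1}\in A_{0}$ have been chosen and do not generate the unit ideal. Let $J$ be the radical of the
ideal they generate, and $a$ a finite sequence of generators of $J$. Some principal localization of $A_{0}/J$ is a domain.
Localizing it further, we find $s_{l}\in A_{0}-J$ such that the conclusion of lemma \ref{lgen} holds for the ordinary rings
$$R:=(A_{0}/J)[s_{l}^{-1}]\qquad S:=(B_{0}/JB_{0})[s_{l}^{-1}]$$
and some sequence $g$. Since $A_{0}$ is noetherian, this process reaches the unit ideal in finitely many steps.

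We check that the $l$-th subset is adapted. Put $A':=A[s_{l}^{-1}]$, $B':=B[s_{l}^{-1}]$ and $R':=\pi_{0}A'/(a)$. The subset
is $V(a)\subset\Spec A'$. Lift $g$ to $B_{0}[s_{l}^{-1}]$ and consider the $B'$-module $N_{0}:=\Kos(B';g)$. As $B'$ is flat
over $A'$ and $S$ is flat over $R$, both $B'\otimes_{A'}R'$ and $S\otimes_{R}R'$ are the ordinary ring $\pi_{0}B'/(a)$. Hence
$$N_{0}\otimes_{A'}R'\simeq\Kos(S;g)\otimes_{R}R'\simeq(R')^{\oplus r}.$$
Lifting a basis to $\pi_{0}N_{0}$ gives a morphism $(A')^{\oplus r}\rightarrow N_{0}$, whose cone $H$ is connective and
satisfies $H\otimes_{A'}R'=0$.

We claim that the connective module $H':=H\otimes_{A'}\Kos(A';a)$ is zero. Otherwise let $\pi$ be its lowest non-zero homotopy
group. From $H'\otimes_{A'}R'=0$ we get $\pi=(a)\pi$. But $H'$ is the cone of $a_{i}$ acting on some module, so $a_{i}^{2}$
kills $\pi$ for every $i$. Thus $\pi=0$, a contradiction. It follows that the $B'$-module $N_{0}\otimes_{A'}\Kos(A';a)$ is
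equivalent over $A'$ to $\Kos(A';a)^{\oplus r}$. \hfill $\Box$

\section{Existence of compact generators}

\begin{thm}\label{tmain}
Let $\alpha$ be a linear category over a quasi-compact and quasi-separated derived scheme $X$. Suppose that
$L_{\alpha}(X')$ has a compact local generator for some fppf covering $X'\rightarrow X$. Then $L_{\alpha}(X)$ has a compact
generator, and this object is a compact local generator.
\end{thm}

By the remark following lemma \ref{lpush}, the hypothesis holds in particular when $X'$ is quasi-separated and
$L_{\alpha}(X')$ has a compact generator. The same remark shows that we only have to construct a compact generator. \\

\textit{Proof:} The morphism $X'\rightarrow X$ is open. So $X$ is covered by finitely many affine open subsets $\Spec A$, each
with a fppf covering $A\rightarrow B$ such that $\alpha(B)$ has a compact generator. Apply proposition \ref{pstrat} to each of
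them, and list the resulting principal open subsets one chart after the other. We get an affine open covering
$V_{1},\dots,V_{n}$ of $X$. Each $V_{l}$ comes with a fppf covering $\Spec B_{l}$ over which $\alpha$ has a compact generator,
by lemma \ref{lpush}. Put $U_{l}:=V_{1}\cup\dots\cup V_{l}$. The closed subset $V_{l}-U_{l-1}$ of $V_{l}$ is contained in a
subset adapted to $B_{l}$, and it is defined by finitely many equations because $X$ is quasi-separated. It is therefore
adapted to $B_{l}$.

We show by induction that $L_{\alpha}(U_{l})$ has a compact generator, starting from $U_{0}=\emptyset$. Write $U=U_{l-1}$ and
$V=V_{l}$, let $j:W=U\cap V\rightarrow V$ be the inclusion, and let $G$ be a compact generator of $L_{\alpha}(U)$. We have
$$L_{\alpha}(U\cup V)\simeq L_{\alpha}(U)\times_{L_{\alpha}(W)}L_{\alpha}(V).$$
By lemma \ref{lsupp}, the kernel of $j^{*}$ has a generator $K$ which is compact in $L_{\alpha}(V)$. The object $G_{|W}$ is
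compact by lemma \ref{lpush}, so proposition \ref{plift} provides a compact object $C\in L_{\alpha}(V)$ with
$C_{|W}\simeq(G\oplus G[1])_{|W}$. We obtain two objects of $L_{\alpha}(U\cup V)$,
$$\widetilde{G}:=(G\oplus G[1],\,C)\qquad\widetilde{K}:=(0,\,K).$$
They are compact, because their restrictions to $U$, $V$ and $W$ are compact.

Suppose that $\Hom(\widetilde{G}\oplus\widetilde{K},M)=0$. Then $\Hom(K,M_{|V})=\Hom(\widetilde{K},M)=0$, and also
$\Hom(K,j_{*}M_{|W})=0$ by adjunction. The fiber of $M_{|V}\rightarrow j_{*}M_{|W}$ lies in the kernel of $j^{*}$ and is right
orthogonal to $K$, so it is zero. Hence $\Hom(C,M_{|V})\simeq\Hom(C_{|W},M_{|W})$, and the fiber product above gives
$$0=\Hom(\widetilde{G},M)\simeq\Hom(G\oplus G[1],M_{|U}).$$
Thus $M_{|U}=0$, and then $M_{|V}\simeq j_{*}M_{|W}=0$. So $M=0$, and $\widetilde{G}\oplus\widetilde{K}$ is a compact generator
of $L_{\alpha}(U_{l})$. \hfill $\Box$

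\section{Applications and complements}

\subsection{Representing cohomology classes}

An associative $A$-algebra $\Lambda$ is \emph{derived Azumaya} if it is a compact generator of $D(A)$ and the morphism
$\Lambda\otimes_{A}\Lambda^{op}\rightarrow\End_{A}(\Lambda)$ is an equivalence. The basic example is $\End_{A}(P)$ for a compact
generator $P$ of $D(A)$. Both conditions are stable by base change. They can be tested after a faithfully flat base change,
because perfectness and the vanishing of a module can.

A derived Azumaya algebra over $X$ is a quasi-coherent algebra $\Lambda$ with these properties over every affine. Its right modules
form a linear category $\Mod(\Lambda)$ over $X$. By definition $dBr(X)$ is the set of equivalence classes of the linear categories
obtained in this way.

Let $\mathbf{1}$ be the linear category $A\mapsto D(A)$, and call $\alpha$ a \emph{form of $\mathbf{1}$} if it is equivalent to
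$\mathbf{1}$ locally for the \'etale topology. The linear self-equivalences of $D(A)$ are the tensor products with invertible
modules, which are locally shifts of $A$. So the automorphism stack of $\mathbf{1}$ is $\z\times K(\gm,1)$, where $\gm$ is the
sheaf of units of $\mathcal{O}$. Linear categories satisfy \'etale descent \cite[\S 5]{dag11}, and the forms of $\mathbf{1}$ are
therefore classified by $H^{1}_{et}(X,\z)\times H^{2}_{et}(X,\gm)$.

\begin{cor}\label{csurj}
Over a quasi-compact and quasi-separated derived scheme, every form of $\mathbf{1}$ is equivalent to $\Mod(\Lambda)$ for a derived
Azumaya algebra $\Lambda$.
\end{cor}

\textit{Proof:} By theorem \ref{tmain} the form $\alpha$ has a compact local generator $G$. By compactness, the endomorphism
algebras of $G$ in the categories $\alpha(A)$ commute with base change, and so define a quasi-coherent algebra $\Lambda$. Morita
theory \cite[7.1.2.1]{ha} shows that $\Hom(G,-)$ is an equivalence $\alpha\simeq\Mod(\Lambda)$. Locally for the \'etale topology
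$\Lambda$ is the endomorphism algebra of a compact generator of $D(A)$, so it is derived Azumaya. \hfill $\Box$

\subsection{Splitting derived Azumaya algebras}

The converse of corollary \ref{csurj} is a separate and local statement, proved in \cite{to,ag} with moduli stacks of objects. We
include a proof so that theorem \ref{ti1} does not depend on these papers. It follows the standard route through complete local
rings (compare \cite{st1}), and no novelty is claimed for it.

A \emph{splitting} of a derived Azumaya $A$-algebra $\Lambda$ is a left $\Lambda$-module $P$, perfect over $A$, such that
$\Lambda\rightarrow\End_{A}(P)$ is an equivalence. Such a $P$ generates $D(A)$, because $\Lambda$ does. By Morita theory
$\Mod(\Lambda)\simeq\mathbf{1}$, and $P\otimes_{A}-$ is an equivalence from $D(A)$ to left $\Lambda$-modules.

\begin{prop}\label{ploc}
Every derived Azumaya algebra has a splitting locally for the \'etale topology.
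\end{prop}

\textit{Proof:} \emph{Separably closed fields.} Over such a field $k$, the finite dimensional graded algebra $H:=\pi_{*}\Lambda$
satisfies $H\otimes_{k}H^{op}\simeq\End_{k}(H)$. So $H$ is graded simple, and its central elements of degree zero are scalars. By
the graded Wedderburn theorem it is a graded matrix algebra over a graded division algebra $\Delta$. Being finite dimensional,
$\Delta$ is concentrated in degree zero. Its center is $k$, and hence $\Delta=k$. If $e\in\pi_{0}\Lambda$ is an idempotent of rank
one, the direct summand $\Lambda e$ of $\Lambda$ is a splitting.

\emph{Square zero extensions.} Let $A'\rightarrow A$ be a square zero extension by a connective module $J$. Thus
$A'=A\times_{A\oplus J[1]}A$, for a derivation $d$ and the zero derivation $0$. Let $\Lambda$ be derived Azumaya over $A'$, and $P$
a splitting of $\Lambda_{A}$. The functor $\Perf$ preserves this fiber product \cite[\S 16.2]{sag}, so to lift $P$ it is enough to
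identify the modules $0^{*}P$ and $d^{*}P$ over $\Lambda_{A\oplus J[1]}$. Restricting scalars along $0$ gives a triangle of
$\Lambda_{A}$-modules
$$P\otimes_{A}J[1]\longrightarrow d^{*}P\longrightarrow P.$$
It splits, because $\pi_{0}\Hom_{\Lambda_{A}}(P,P\otimes_{A}J[2])=\pi_{-2}J=0$. A section induces a morphism
$0^{*}P\rightarrow d^{*}P$, which is an equivalence by Nakayama's lemma. By the same lemma the resulting lift of $P$ is a splitting.

We also have $\Perf(A)\simeq\lim\Perf(\tau_{\leq n}A)$ for any derived ring \cite[\S 19.2]{sag}, and
$\Perf(A)\simeq\lim\Perf(A/\mathfrak{m}^{n})$ for a complete noetherian local ring \cite[\S 4]{bh}. Splittings therefore lift from
$\pi_{0}A$ to $A$ in the first case, and from $A/\mathfrak{m}$ to $A$ in the second. As \'etale coverings of $\pi_{0}A$ lift to $A$,
we can assume from now on that $A$ is an ordinary ring.

\emph{Approximation.} The bimodule $\Lambda$ is a splitting of $\Lambda\otimes_{A}\Lambda^{op}$, so it is a compact bimodule. In other
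words, $\Lambda$ is smooth and proper. A smooth and proper dg-algebra is defined, as such, over a finitely generated subring
\cite[Thm. 1]{to2}. The two Azumaya conditions involve finitely many morphisms of perfect complexes, so they hold after enlarging
this subring. We can thus assume that $A$ is of finite type over $\z$. By smoothness, splittings are compact $\Lambda$-modules. The
functor $\mathcal{S}$ sending an $A$-algebra to the set of isomorphism classes of splittings over it therefore commutes with
filtered colimits.

Let $x\in\Spec A$. By the first step $\Lambda$ splits over a finite separable extension of $k(x)$. Passing to an \'etale
neighbourhood, we can assume that it splits over $k(x)$. By the second step it splits over the completion of $A_{x}$. Artin's
approximation theorem \cite[Thm. 1.12]{ar} says that a functor which commutes with filtered colimits, and has a point over this
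completion, has a point over the henselization. So $\mathcal{S}$ has a point over an \'etale neighbourhood of $x$. \hfill $\Box$

\begin{cor}\label{cbij}
For a quasi-compact and quasi-separated derived scheme $X$, sending $\Lambda$ to the class of $\Mod(\Lambda)$ defines a bijection
$$dBr(X)\simeq H^{1}_{et}(X,\z)\times H^{2}_{et}(X,\gm).$$
\end{cor}

\textit{Proof:} The map is well defined by proposition \ref{ploc}, injective by the definition of $dBr(X)$, and surjective by
corollary \ref{csurj}. \hfill $\Box$

\end{document}
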